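\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\ii}{\mathrm{i}}

\title{Meinardus' theorem without the third condition:\\
necessary and sufficient conditions for weighted partitions, selections and assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_n$ enumerate the weighted partitions, selections or assemblies of size $n$ with weights $b_k\ge0$. Granovsky, Stark and Erlihson obtained asymptotic formulae of Meinardus' type for $c_n$ from two conditions on the Dirichlet series of the weights and a uniform lower bound on a trigonometric sum. We determine exactly when such a formula holds. The generating function must have the matching behaviour along the real axis, and the weights must satisfy a pointwise aperiodicity condition. For weighted partitions the latter says only that the support of the weights has greatest common divisor $1$. Without aperiodicity the formula acquires a singular series. For selections and assemblies, aperiodicity reduces to congruence conditions if the Dirichlet series has its pole at $r\ge2$, and this reduction fails for every $r<2$.

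\medskip\noindent
{\em Key words:} Decomposable structures, local limit theorem, Tauberian theorem.\\
{\em MSC:} 05A16, 11P82, 60F05.
\end{abstract}

\section{Summary}

This paper replaces the hypotheses of Meinardus' theorem, and of its extension by Granovsky, Stark and Erlihson \cite{GSE}, by conditions that are both necessary and sufficient. As in \cite{GSE}, the enumeration is reduced to a local limit theorem. The main difference is that we do not ask the characteristic function to be uniformly small away from the origin. We show instead that its peaks are well separated and that each is as narrow as the central one.

Section 2 recalls Meinardus' theorem and the work done on its third condition. The main results are stated in Section 3. Section 4 sets up a representation common to the three structures, Section 5 contains the estimates, and Section 6 proves the local limit theorem and deduces the main results. Section 7 comments on the scope of the local limit theorem.

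\section{Meinardus' theorem and its third condition}

Throughout, the weights $b_k\ge0$ are real, not all zero, and such that $\sum b_kz^k$ converges for $|z|<1$. Weighted partitions (multisets), selections and assemblies have the generating functions $f^{(i)}(z)=\sum_{n\ge0}c_n^{(i)}z^n$, $i=1,2,3$, where
\[
f^{(1)}(z)=\prod_{k\ge1}(1-z^k)^{-b_k},\qquad
f^{(2)}(z)=\prod_{k\ge1}(1+z^k)^{b_k},\qquad
f^{(3)}(z)=\exp\sum_{k\ge1}b_kz^k .
\]
We omit the superscript when a statement applies to each type, and we put
\[
\F(\tau)=f(e^{-\tau}),\qquad D(s)=\sum_{k\ge1}b_kk^{-s},\qquad g=\gcd\{k:b_k>0\}.
\]
We write $e(x)=e^{2\pi\ii x}$, $\T=\R/\Z$, and $\|x\|$ for the distance from $x$ to $\Z$. The letter $p$ denotes a prime. The notation $U\ll V$ means $U=O(V)$, and $U\asymp V$ means $U\ll V\ll U$.

For $r,h>0$ and $\lambda,\nu\in\R$ define
\begin{equation}\label{M}
\delta_n=\Big(\frac hn\Big)^{\frac1{r+1}},\qquad
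M(n)=\frac{e^{\nu}\,\delta_n^{\,1+r/2-\lambda}}{\sqrt{2\pi(r+1)h}}
\exp\Big(\big(1+\tfrac1r\big)h\,\delta_n^{-r}\Big).
\end{equation}
These are precisely the sequences $\chi_1n^{\chi_2}\exp(\chi_3n^{\chi_4})$ with $\chi_1,\chi_3>0$ and $0<\chi_4<1$. Meinardus' conditions are the following.
\begin{itemize}
\item[(i)] $D(s)$ converges for $\Re s>r>0$ and, for some $0<C_0<1$, continues analytically to $\Re s\ge-C_0$, apart from a simple pole at $r$ with residue $A$.
\item[(ii)] For some $C_1$, we have $D(s)=O(|\Im s|^{C_1})$ as $|\Im s|\to\infty$, uniformly in $\Re s\ge-C_0$.
\item[(iii)] For some $C_2,\epsilon>0$ and all small $\delta>0$,
\[
2\sum_{k\ge1}b_ke^{-k\delta}\sin^2(\pi k\alpha)\ge C_2\delta^{-\epsilon},
\qquad \frac{\delta}{2\pi}<|\alpha|\le\frac12 .
\]
\end{itemize}
Whenever (i) and (ii) are assumed, the parameters in \eqref{M} are taken to be
\begin{equation}\label{par}
(h,\lambda,\nu)=
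\begin{cases}
\big(A\Gamma(r+1)\zeta(r+1),\ D(0),\ D'(0)\big),& i=1,\\
\big(A\Gamma(r+1)(1-2^{-r})\zeta(r+1),\ 0,\ D(0)\log2\big),& i=2,\\
\big(A\Gamma(r+1),\ 0,\ D(0)\big),& i=3.
\end{cases}
\end{equation}

\begin{theorem}[Meinardus \cite{M}]
If (i), (ii) and (iii) hold, then $c_n^{(1)}\sim M(n)$ as $n\to\infty$.
\end{theorem}

The following comments describe the role of these conditions and how they have been relaxed.

\begin{itemize}
\item Conditions (i) and (ii) alone imply, for $i=1,2,3$, that
\begin{equation}\label{mellin}
\log\F(\tau)=\frac hr\tau^{-r}-\lambda\log\tau+\nu+O(|\tau|^{C_0}),
\qquad \tau\to0,\quad|\arg\tau|\le\frac\pi4 .
\end{equation}
This comes from moving the Mellin integral for $\log\F$ to the line $\Re s=-C_0$. We use \eqref{mellin} for real $\tau$, where it is \cite[Lemma 2(i)]{GSE}, and for complex $\tau$ only when $i=1$, where it is proved in \cite[Chapter 6]{A}.

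\item The main theorem of \cite{GSE} gives $c_n^{(i)}\sim M(n)$ for all three types under (i), (ii) and a weaker condition (iii$'$). In (iii$'$) the lower bound $C_2\delta^{-\epsilon}$ is replaced by a large enough multiple of $|\log\delta|$, still uniformly in $\alpha$ outside a shrinking neighbourhood of $0$. A uniform logarithmic bound of a similar kind was assumed by Roth and Szekeres \cite{RS}. Granovsky and Stark \cite{GS1,GS2} extended the method of \cite{GSE} to several poles and to more general products.

\item For weighted partitions, arithmetic substitutes for (iii) are known. If $b_1\ge1$, then $c_n^{(1)}$ is monotone and Ingham's Tauberian theorem \cite{I} is available. Debruyne and Tenenbaum \cite{DT} showed that $g=1$ suffices when $b_k\in\{0,1\}$, in which case $r\le1$. Bridges, Brindle, Bringmann and Franke \cite{BBBF} treated integer weights, assuming that for every $p$ more than $r/2$ elements of the support are prime to $p$. Onggarbay and Yeliussizov \cite{OY} recently treated real weights under the condition $b^*>r/2$, where
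\begin{equation}\label{bstar}
b^*=\min_p\ \sum_{p\nmid k}b_k\in[0,\infty].
\end{equation}
The last two papers also allow more general poles. When $\sum b_k=\infty$ the minimum in \eqref{bstar} is attained, and $g=1$ is equivalent to $b^*>0$.

\item Granovsky \cite[Theorem 2]{G} states, for a class of models with globally meromorphic Dirichlet series, a criterion for the local limit theorem in terms of logarithmic growth of the sums $\sum_{k\le n,\,q\nmid k}b_k$. Example 1 and Theorem \ref{main}(d) below show that, under (i) and (ii), growth of these sums is in general neither necessary nor sufficient.
\end{itemize}

\section{Statement of the main results}

For $\delta>0$ and $\alpha\in\T$ put $\phi_\delta(\alpha)=f(e^{-\delta}e(\alpha))/f(e^{-\delta})$. This function never vanishes, and
\begin{equation}\label{modulus}
\begin{gathered}
|\phi^{(1)}_\delta(\alpha)|=\prod_k\Big(1+\frac{\sin^2\pi k\alpha}{\sinh^2(k\delta/2)}\Big)^{-b_k/2},\qquad
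|\phi^{(2)}_\delta(\alpha)|=\prod_k\Big(1-\frac{\sin^2\pi k\alpha}{\cosh^2(k\delta/2)}\Big)^{b_k/2},\\
|\phi^{(3)}_\delta(\alpha)|=\exp\Big(-2\sum_kb_ke^{-k\delta}\sin^2\pi k\alpha\Big).
\end{gathered}
\end{equation}
By monotone convergence, $|\phi_\delta(\alpha)|$ decreases to a limit $m(\alpha)$ as $\delta\downarrow0$. Here $m^{(1)}(\alpha)$ is $1$ if $g\alpha\in\Z$ and $0$ otherwise, while
\[
m^{(2)}(\alpha)=\prod_{k:\,b_k>0}|\cos\pi k\alpha|^{b_k},\qquad
m^{(3)}(\alpha)=\exp\Big(-2\sum_kb_k\sin^2\pi k\alpha\Big).
\]
We call the structure {\em aperiodic} if $m(\alpha)=0$ for every $\alpha\ne0$ in $\T$. Explicitly, this means
\begin{equation}\tag{A}\label{A}
\begin{cases}
g=1,& i=1,\\[2pt]
\prod_{k:\,b_k>0}|\cos\pi k\alpha|^{b_k}=0\ \text{ for all }0<\alpha<1,& i=2,\\[2pt]
\sum_kb_k\|k\alpha\|^2=\infty\ \text{ for all }0<\alpha<1,& i=3.
\end{cases}
\end{equation}
No rate of divergence is required. In place of (i) and (ii) we use the real-variable condition
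\begin{equation}\tag{R}\label{R}
\log\F(\delta)=\frac hr\delta^{-r}-\lambda\log\delta+\nu+o(1),\qquad\delta\to0^+ .
\end{equation}
Finally, we define the singular series
\begin{equation}\label{sing}
\Sing_\delta(n)=\sum_{\alpha\in\T:\ m(\alpha)>0}m(\alpha)\,
\frac{\phi_\delta(\alpha)}{|\phi_\delta(\alpha)|}\,e(-n\alpha).
\end{equation}
The term $\alpha=0$ equals $1$, and the terms $\pm\alpha$ are complex conjugate.

\begin{theorem}\label{main}
Let $i\in\{1,2,3\}$, $r,h>0$ and $\lambda,\nu\in\R$.
\begin{itemize}
\item[(a)] We have $c_n\sim M(n)$ if and only if \eqref{R} and \eqref{A} hold.

\item[(b)] Assume only \eqref{R}. Then $\sum_\alpha m(\alpha)<\infty$ and
\begin{equation}\label{general}
c_n=M(n)\big(\Sing_{\delta_n}(n)+o(1)\big).
\end{equation}
For assemblies with $g=1$, the factor $\Sing_{\delta_n}(n)$ lies between two positive constants for all large $n$.

\item[(c)] Assume \eqref{R} with $r\ge2$. For assemblies, \eqref{A} holds if and only if $\sum_{p\nmid k}b_k=\infty$ for every prime $p$. For selections, \eqref{A} holds if and only if for every integer $q\ge2$ either $\sum_{q\nmid k}b_k=\infty$, or $q$ is even and $b_k>0$ for some $k\equiv q/2\pmod q$.

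\item[(d)] For every $0<r<2$ there are integer weights that satisfy (i), (ii) and
\[
\liminf_{x\to\infty}\ x^{-r}\sum_{k\le x,\ p\nmid k}b_k>0\quad\text{for every prime }p,
\]
but for which $c_n\sim M(n)$ fails both for selections and for assemblies.
\end{itemize}
\end{theorem}

Since \eqref{mellin} implies \eqref{R}, we obtain the optimal form of the third condition.

\begin{corollary}\label{cor}
Under (i) and (ii), formula \eqref{general} holds for all three types, and $c_n\sim M(n)$ if and only if \eqref{A} holds. In particular, Meinardus' formula for weighted partitions holds if and only if $g=1$.
\end{corollary}

Meinardus' theorem also comes with a power saving in the error term. Such a saving, too, needs only $g=1$.

\begin{theorem}\label{rate}
Assume (i), (ii) and $g=1$. If $0<\theta<b^*$ and $\theta\le\min(C_0,r)$, then
\begin{equation}\label{err}
c_n^{(1)}=M(n)\Big(1+O\big(n^{-\theta/(r+1)}\big)\Big).
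\end{equation}
For integer weights one may therefore take $\theta=\min(C_0,r)$. If $b^*<1$, then \eqref{err} is false for every $\theta>b^*$.
\end{theorem}

\noindent{\bf Remark} Condition (iii$'$) forces $\sum b_k\|k\alpha\|^2=\infty$ for $0<\alpha<1$, which implies \eqref{A} for every type. Hence Corollary \ref{cor} contains the main theorem of \cite{GSE}. The divergence of this series is the hypothesis in Cassels' theorem \cite{C} on sums of distinct elements of a set. The set of $\alpha$ where the series converges is used in Fan's recent work \cite{F} on the same problem. Estimating the integral of a characteristic function through the additive structure of its level sets is an idea of Moskvin, Freiman and Yudin \cite{MFY} and of Hal\'asz \cite{H}; see also \cite{Mu}. Lemma \ref{gap} is a version of that idea for the present setting.

\medskip
\noindent{\bf Example 1} Let $b_1>0$ be arbitrary, $b_k=k^{r-1}$ for even $k$, and $b_k=0$ for odd $k>1$. Then $D(s)=b_1+2^{r-1-s}\zeta(s-r+1)$ satisfies (i) and (ii). Conditions (iii) and (iii$'$) fail at $\alpha=1/2$, and the condition $b^*>r/2$ fails if $b_1\le r/2$. For all three types $m$ vanishes outside $\{0,1/2\}$. Moreover $m^{(1)}(1/2)=m^{(2)}(1/2)=0$, whereas $\phi^{(3)}_\delta(1/2)=\exp(-2b_1e^{-\delta})$. Thus $c_n\sim M(n)$ for weighted partitions and for selections, but
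\[
c_n^{(3)}\sim\big(1+(-1)^ne^{-2b_1}\big)M(n).
\]

\section{A common probabilistic representation of the three structures}

In all three cases $\log f(z)=\sum_{k\ge1}w_k\ell(z^k)$, where
\[
\big(w_k,\ \ell(z)\big)=
\begin{cases}
\big(\sum_{j\mid k}b_{k/j}/j,\ z\big),& i=1,\\
\big(b_k,\ \log(1+z)\big),& i=2,\\
\big(b_k,\ z\big),& i=3.
\end{cases}
\]
Khintchine's representation, used in \cite{GSE} with a truncated product, is
\begin{equation}\label{rep}
c_n=e^{n\delta}\F(\delta)P_\delta(n),\qquad
P_\delta(n)=\int_\T\phi_\delta(\alpha)e(-n\alpha)\,d\alpha .
\end{equation}
When all $c_n$ are nonnegative, $P_\delta$ is a probability distribution with mean and variance
\[
\mu=\mu(\delta)=-(\log\F)'(\delta),\qquad \sigma^2=\sigma^2(\delta)=(\log\F)''(\delta).
\]
For selections with nonintegral weights some $c_n$ may be negative. We keep the same notation in that case, and the proofs are unaffected.

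Put $u_k=e^{-k\delta}$ and $S_j=S_j(\delta)=\sum_kk^jw_ku_k$. Applying $u\,d/du$ repeatedly to $\log(1+u)$ gives $u/(1+u)$, $u/(1+u)^2$ and $u(1-u)/(1+u)^3$. Hence, for each type,
\begin{equation}\label{S}
\tfrac12S_0\le\log\F\le S_0,\qquad
\tfrac12S_1\le\mu\le S_1,\qquad
\tfrac14S_2\le\sigma^2\le S_2,\qquad
|(\log\F)'''|\le S_3 .
\end{equation}

Next, write
\[
\phi_\delta(\alpha)=\exp\sum_kw_k\psi(u_k,k\alpha),\qquad
\psi(u,x)=\ell(ue(x))-\ell(u),\quad 0\le u<1 .
\]
For both choices of $\ell$ we have, with an absolute constant $C$,
\begin{align}
\Re\psi(u,x)&\le-2u\|x\|^2&&\text{for all }x,\label{p1}\\
|\partial_x\psi(u,x)|&\le\frac{2\pi u}{1-u}&&\text{for all }x,\label{p2}\\
|\partial_x^2\psi(u,x)|+|\partial_x^3\psi(u,x)|&\le Cu&&\text{if }\|x\|\le\tfrac14\text{ or }u\le\tfrac12.\label{p3}
\end{align}
For $\ell(z)=z$ these follow at once from $|\sin\pi x|\ge2\|x\|$ and differentiation. For $\ell(z)=\log(1+z)$ we have
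\[
\Re\psi=\frac12\log\Big(1-\frac{4u\sin^2\pi x}{(1+u)^2}\Big)\le-\frac u2\sin^2\pi x,
\]
which gives \eqref{p1}. The other two bounds hold because $|1+ue(x)|$ is always at least $1-u$, and is at least $1/2$ in the range of \eqref{p3}.

For $\delta\ge0$ define
\[
Q_\delta(\alpha)=\sum_kw_ke^{-k\delta}\|k\alpha\|^2 .
\]
For $\delta>0$ this is a continuous function of $\alpha$, and it increases to $Q_0(\alpha)\in[0,\infty]$ as $\delta\downarrow0$. By \eqref{p1},
\begin{equation}\label{Q}
|\phi_\delta(\alpha)|\le e^{-2Q_\delta(\alpha)},\qquad m(\alpha)\le e^{-2Q_0(\alpha)} .
\end{equation}

The local limit theorem will need only polynomial growth of the weights, in the following sense: for some $0<\rho\le\rho'$ and all large $x$,
\begin{equation}\tag{E}\label{E}
x^{2+\rho}\le\sum_{k\le x}k^2w_k\le x^{2+\rho'} .
\end{equation}
It is enough to check \eqref{E} with $b_k$ in place of $w_k$, since $w_k\ge b_k$ and $\sum_{k\le x}w_k\le(1+\log x)\sum_{k\le x}b_k$.

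Under \eqref{E} we put $X=\delta^{-1-\rho/4}$. The terms $k\le1/\delta$ give $S_2\ge e^{-1}\delta^{-2-\rho}$ for small $\delta$. Also $w_k\ll k^{\rho'}$, so that $\sum_{k>X}k^3w_ku_k\ll e^{-X\delta/2}\delta^{-4-\rho'}$. Therefore, as $\delta\to0$,
\begin{equation}\label{X}
\frac1\delta\le X=o(\sigma),\qquad \sum_{k>X}k^3w_ku_k\to0,\qquad
S_3\le XS_2+o(1)=o(\sigma^3).
\end{equation}

\section{Preliminary asymptotic estimates}

We first show that \eqref{R} already determines the mean and the variance with the accuracy we need.

\begin{lemma}\label{moments}
Assume \eqref{R}. Then $W(x):=\sum_{k\le x}w_k\asymp x^r$ for large $x$, condition \eqref{E} holds, and
\[
\mu=h\delta^{-r-1}+o(\delta^{-1-r/2}),\qquad\sigma^2\sim(r+1)h\delta^{-r-2},\qquad\delta\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{S}, $S_0(\delta)\asymp\delta^{-r}$. Hence $W(x)\le eS_0(1/x)\ll x^r$. For a large fixed $L$ and small $\delta$,
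\[
\sum_{k>L/\delta}w_ku_k\le e^{-L/2}S_0(\delta/2)\le\tfrac12S_0(\delta),
\]
so $W(L/\delta)\ge\frac12S_0(\delta)$. This proves $W(x)\asymp x^r$. For a small fixed $\epsilon$ we then have $W(x)-W(\epsilon x)\gg x^r$. Thus $\sum_{k\le x}k^2w_k\asymp x^{r+2}$, and \eqref{E} follows.

Let $V(\delta)=o(1)$ be the remainder in \eqref{R}. Since $S_3(\delta)\ll\delta^{-3}S_0(\delta/2)$, we have $V'''(\delta)=O(\delta^{-r-3})$. With $y=\delta^{1+r/2}$, Taylor's formula gives
\[
o(1)=V(\delta\pm y)-V(\delta)=\pm yV'(\delta)+\tfrac12y^2V''(\delta)+O(\delta^{r/2}).
\]
Subtracting and adding these two relations yields $V'=o(1/y)$ and $V''=o(1/y^2)$. The derivatives of $\lambda\log\delta$ satisfy the same bounds, and the formulae for $\mu$ and $\sigma^2$ follow.
\end{proof}

The next lemma takes the place of condition (iii). It concerns the level sets
\[
E_\delta(t)=\{\alpha\in\T:Q_\delta(\alpha)\le t\},\qquad\delta\ge0,
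\]
and uses no arithmetic information about the weights.

\begin{lemma}\label{gap}
Assume \eqref{E}. There are $c,\gamma>0$ such that, for all small $\delta>0$, all $t\ge1$ and all $\alpha,\alpha'\in E_\delta(t)$,
\begin{equation}\label{dich}
\|\alpha-\alpha'\|\le\frac{3\sqrt t}{\sigma}\qquad\text{or}\qquad\|\alpha-\alpha'\|>ct^{-\gamma}.
\end{equation}
Consequently,
\begin{equation}\label{L1}
\int_\T e^{-Q_\delta(\alpha)}d\alpha\ll\frac1\sigma,\qquad
\#E_0(t)\ll t^\gamma,\qquad\sum_\alpha m(\alpha)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\|\alpha-\alpha'\|$. From $\|x-y\|^2\le2\|x\|^2+2\|y\|^2$ we get $Q_\delta(\beta)\le4t$.

Suppose first that $\beta\le1/(2X)$. Then $\|k\beta\|=k\beta$ for $k\le X$. By \eqref{X} and \eqref{S},
\[
4t\ge\beta^2\sum_{k\le X}k^2w_ku_k\ge\tfrac12\beta^2\sigma^2,
\]
which gives the first alternative.

Suppose now that $\beta>1/(2X)$, and define $x\ge1$ by $2\beta=x^{-1-\rho/4}$. Then $x\le1/\delta$ and $x\le1/(2\beta)$. Let $x_0$ be a constant beyond which \eqref{E} holds. If $x\ge x_0$, then
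\[
4t\ge e^{-1}\beta^2\sum_{k\le x}k^2w_k\ge\frac{x^{\rho/2}}{4e}.
\]
In any case, therefore, $x\le\max\{x_0,(16et)^{2/\rho}\}$. This gives the second alternative, with $\gamma=2/\rho+1/2$ and some $c\le1/4$.

Cover $\T$ by $O(t^\gamma)$ arcs of length $ct^{-\gamma}$. By \eqref{dich}, each arc meets $E_\delta(t)$ in a set of diameter at most $3\sqrt t/\sigma$. So $E_\delta(t)$ has measure $O(t^{\gamma+1/2}/\sigma)$, and
\[
\int_\T e^{-Q_\delta}\le\sum_{t=1}^\infty e^{1-t}\operatorname{meas}E_\delta(t)\ll\frac1\sigma .
\]
Since $E_0(t)\subset E_\delta(t)$ for every $\delta$, and $\sigma\to\infty$, each arc contains at most one point of $E_0(t)$. The convergence of $\sum m(\alpha)$ now follows from \eqref{Q}.
\end{proof}

We next show that every peak that persists as $\delta\to0$ has the same shape as the central one.

\begin{lemma}\label{peak}
Assume \eqref{E}. Fix $T>0$ and $\alpha\in\T$ with $Q_0(\alpha)<\infty$. As $\delta\to0$, uniformly for $|\beta|\le T/\sigma$,
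\[
\phi_\delta(\alpha+\beta)=\phi_\delta(\alpha)\exp\big(2\pi\ii\mu\beta-2\pi^2\sigma^2\beta^2+o(1)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{X} we may assume that $|k\beta|\le1/8$ for $k\le X$ and that $u_k\le1/2$ for $k>X$. Then \eqref{p3} shows that the third derivative of $\log\phi_\delta(\beta)$ is $O(S_3)=o(\sigma^3)$ in the given range. Taylor's formula proves the case $\alpha=0$.

For general $\alpha$ it remains to show that $\sum_kw_k|\Delta_k|\to0$, where
\begin{align*}
\Delta_k&=\psi(u_k,k\alpha+k\beta)-\psi(u_k,k\alpha)-\psi(u_k,k\beta)\\
&=\int_0^{k\beta}\big(\partial_x\psi(u_k,k\alpha+y)-\partial_x\psi(u_k,y)\big)\,dy .
\end{align*}
Since $u_k/(1-u_k)\le1/(k\delta)$, the bound \eqref{p2} gives $|\Delta_k|\le4\pi|\beta|/\delta$ for every $k$. If $\|k\alpha\|\le1/8$, then \eqref{p3} and periodicity give $|\Delta_k|\le Cu_k\|k\alpha\|\,k|\beta|$.

Fix $K$, and let $\mathcal K$ be the set of $k$ with $k\le K$ or $\|k\alpha\|>1/8$. Because $Q_0(\alpha)<\infty$, the sum $\sum_{k\in\mathcal K}w_k$ is finite. We use the first bound on $\mathcal K$, and the second bound with the Cauchy--Schwarz inequality elsewhere:
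\[
\sum_kw_k|\Delta_k|\le\frac{4\pi T}{\sigma\delta}\sum_{k\in\mathcal K}w_k
+\frac{CT\sqrt{S_2}}{\sigma}\Big(\sum_{k>K}w_k\|k\alpha\|^2\Big)^{1/2}.
\]
Here $\sigma\delta\to\infty$ and $\sqrt{S_2}\le2\sigma$. Let $\delta\to0$ and then $K\to\infty$.
\end{proof}

The last lemma contains the Abelian facts used for necessity.

\begin{lemma}\label{abel}
(a) For any parameters in \eqref{M}, as $\delta\to0$,
\[
\sum_{n\ge1}M(n)e^{-n\delta}\sim e^\nu\delta^{-\lambda}\exp\Big(\frac hr\delta^{-r}\Big).
\]
(b) If $c_{n+1}/c_n\to1$ and $\F(\delta)\to\infty$ as $\delta\to0$, then \eqref{A} holds.
\end{lemma}

\begin{proof}
(a) The function $M(x)e^{-x\delta}$ is a constant times a power of $x$ times $e^{\Psi(x)}$, where
\[
\Psi(x)=\big(1+\tfrac1r\big)h^{1/(r+1)}x^{r/(r+1)}-x\delta
\]
is concave. Its maximum is $h\delta^{-r}/r$, attained at $x_*=h\delta^{-r-1}$. Put $B^2=(r+1)h\delta^{-r-2}$. In the range $|x-x_*|\le B\log(1/\delta)$ we have $\Psi'''\ll\delta^{r/2}B^{-3}$, so
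\[
M(x)e^{-x\delta}\sim e^\nu\delta^{-\lambda}e^{h\delta^{-r}/r}\cdot
\frac{e^{-(x-x_*)^2/(2B^2)}}{\sqrt{2\pi}\,B}
\]
uniformly there. Outside this range, concavity gives $\Psi(x)-\Psi(x_*)\le-\frac13\log(1/\delta)\,|x-x_*|/B$, so those terms are negligible. Since $B\to\infty$, summation proves (a).

(b) The $c_n$ are eventually of one sign, which is positive because $\F\to\infty$. The expansion of $(1-z)f(z)$ gives
\begin{equation}\label{diff}
|1-e^{-\delta}e(\alpha)|\,|\phi_\delta(\alpha)|\,\F(\delta)\le1+\sum_{n\ge1}|c_n-c_{n-1}|e^{-n\delta}.
\end{equation}
As $c_n-c_{n-1}=o(c_n)$, the right side is $o(\F(\delta))$. Hence $m(\alpha)=0$ for $\alpha\ne0$.
\end{proof}

\section{The local limit theorem and the proofs of the main results}

Under \eqref{E}, the mean $\mu(\delta)$ decreases strictly from $\infty$ to $0$. Let $\hat\delta_x$ be the solution of $\mu(\delta)=x$, and let
\[
\hat M(x)=\frac{e^{x\hat\delta_x}\F(\hat\delta_x)}{\sqrt{2\pi}\,\sigma(\hat\delta_x)}
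\]
be the saddle point approximation.

\begin{theorem}[Local limit theorem]\label{llt}
Assume \eqref{E}. As $\delta\to0$, uniformly in $n$,
\begin{equation}\label{local}
\sqrt{2\pi}\,\sigma P_\delta(n)=\exp\Big(-\frac{(n-\mu)^2}{2\sigma^2}\Big)\Sing_\delta(n)+o(1).
\end{equation}
Moreover, the following three statements are equivalent: condition \eqref{A}; the formula $c_n\sim\hat M(n)$; the relation $c_{n+1}/c_n\to1$.
\end{theorem}

\begin{proof}
Fix $t\ge1$ and $T\ge3\sqrt t$. As $\delta\downarrow0$, the compact sets $E_\delta(t)$ decrease to the finite set $E_0(t)$. For small $\delta$, every point of $E_\delta(t)$ is therefore within $ct^{-\gamma}$ of a point of $E_0(t)$. By \eqref{dich} it is then within $T/\sigma$ of that point. So the arcs
\[
[\alpha-T/\sigma,\ \alpha+T/\sigma],\qquad\alpha\in E_0(t),
\]
cover $E_\delta(t)$, and they are disjoint for small $\delta$. Split the integral in \eqref{rep} as $I_1+I_2$, where $I_1$ is taken over these arcs.

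Outside the arcs $Q_\delta>t$. By \eqref{Q} and \eqref{L1},
\[
\sigma|I_2|\le\sigma e^{-t}\int_\T e^{-Q_\delta}\ll e^{-t},
\]
with a constant independent of $t$ and $T$. On the arcs, Lemma \ref{peak} gives, uniformly in $n$,
\[
\sigma I_1=\sum_{\alpha\in E_0(t)}\phi_\delta(\alpha)e(-n\alpha)
\int_{-T}^Te\Big(\frac{(\mu-n)v}{\sigma}\Big)e^{-2\pi^2v^2}dv+o(1).
\]
The integral equals $(2\pi)^{-1/2}\exp(-(n-\mu)^2/(2\sigma^2))+O(e^{-T^2})$. Also $|\phi_\delta(\alpha)|\to m(\alpha)$ for each of the finitely many $\alpha$ in the sum. Hence the upper limit, as $\delta\to0$, of the supremum over $n$ of the error in \eqref{local} is
\[
\ll e^{-t}+t^\gamma e^{-T^2}+\sum_{\alpha\notin E_0(t)}m(\alpha).
\]
Letting $T\to\infty$ and then $t\to\infty$ proves \eqref{local}.

If \eqref{A} holds, then $\Sing_\delta\equiv1$, and \eqref{local} at $\delta=\hat\delta_n$ gives $c_n\sim\hat M(n)$. Next, $d\hat\delta_x/dx=-\sigma^{-2}$, so by \eqref{S} and \eqref{X},
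\[
(\log\hat M)'(x)=\hat\delta_x+O(S_3/\sigma^4)\to0,\qquad x\to\infty .
\]
Thus $c_n\sim\hat M(n)$ implies $c_{n+1}/c_n\to1$. This in turn implies \eqref{A}, by Lemma \ref{abel}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{moments}, condition \eqref{E} holds. Hence $\sum m(\alpha)<\infty$ by Lemma \ref{gap}, and $\Sing_\delta(n)$ is bounded. As in B\'aez-Duarte \cite{BD}, we use the approximate saddle point $\delta=\delta_n$. Then $n=h\delta^{-r-1}$, so \eqref{R} and Lemma \ref{moments} give
\[
n-\mu=o(\sigma),\qquad\frac{e^{n\delta}\F(\delta)}{\sqrt{2\pi}\,\sigma}\sim M(n).
\]
By \eqref{rep} and \eqref{local}, for each fixed $j\ge0$,
\begin{equation}\label{shift}
c_{n-j}=M(n)\big(\Sing_{\delta_n}(n-j)+o(1)\big).
\end{equation}
The case $j=0$ is \eqref{general}.

Now let $i=3$ and $g=1$. Choose $K$ with $\gcd\{k\le K:b_k>0\}=1$. The coefficients $a_j$ of $\exp\sum_{k\le K}b_kz^k$ are nonnegative, and they are positive for all $j\ge j_0$, say. Mark with a tilde the quantities obtained on replacing $b_1,\dots,b_K$ by $0$. Condition \eqref{R} persists with only $\nu$ changed, so $\tilde M$ is a constant multiple of $M$.

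The mean of $\tilde\Sing_{\delta_n}(n-j)$ over $j_0\le j<j_0+J$ differs from $1$ by at most
\[
\sum_{\alpha\ne0}\tilde m(\alpha)\min\Big\{1,\frac1{2J\|\alpha\|}\Big\}.
\]
By dominated convergence we can fix $J$ so that this is less than $1/2$. Since $c_n=\sum_ja_j\tilde c_{n-j}$ has nonnegative terms, \eqref{shift} yields
\[
c_n\ge\Big(\min_{j_0\le j<j_0+J}a_j\Big)\Big(\frac J2+o(1)\Big)\tilde M(n)\gg M(n).
\]
Together with \eqref{general}, this bounds $\Sing_{\delta_n}(n)$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If \eqref{R} and \eqref{A} hold, then $\Sing_\delta\equiv1$ and \eqref{general} gives $c_n\sim M(n)$. Conversely, let $c_n\sim M(n)$. Then $\F(\delta)\sim\sum_nM(n)e^{-n\delta}$, and Lemma \ref{abel}(a) gives \eqref{R}. Since $M(n+1)/M(n)\to1$, Lemma \ref{abel}(b) gives \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\alpha$ be irrational. If $q$ is the denominator of a continued fraction convergent of $\alpha$, then $\|k\alpha\|\ge1/(2q)$ for $1\le k<q$. So for any $K$ and any such $q>K$,
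\[
\sum_{k>K}w_k\|k\alpha\|^2\ge\frac{W(q-1)-W(K)}{4q^2}.
\]
Let $q\to\infty$. Since $W(x)\gg x^r\ge x^2$, all tails of the series $Q_0(\alpha)$ exceed one positive constant. Thus $Q_0(\alpha)=\infty$ and $m(\alpha)=0$.

Now let $\alpha=a/q$ in lowest terms, with $q\ge2$. Then $m^{(3)}(\alpha)=0$ exactly when $\sum_{q\nmid k}b_k=\infty$. If this holds for a prime divisor of $q$, it holds for $q$, which proves the claim for assemblies. For $q\nmid k$, the number $|\cos\pi k\alpha|$ takes finitely many values, all less than $1$. It vanishes exactly when $q$ is even and $k\equiv q/2\pmod q$. This proves the claim for selections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $\omega=(\sqrt5-1)/2$. We place the weights on integers $k$ with $\|k\omega\|$ small, in such a way that they imitate the measure $x^{r-1}dx$. Since $r<2$, we can fix $\epsilon$ and $\eta$ with
\[
0<\epsilon<r,\qquad r/2<\eta<1-\epsilon .
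\]

{\em The support.} Let $p_j$ be the $(l+1)$-th prime, where $2^l$ is the exact power of $2$ dividing $j$. For large $j$ put $y=j^{1/\epsilon}$, and take consecutive Fibonacci numbers $q<q'$ with $y^\eta\le q\le2y^\eta$. We have $|\omega-a/q|<q^{-2}$ for some $a$ prime to $q$. Hence there is an integer $k\in[y,y+q]$ with $\|k\omega\|\le2/q$. As $\gcd(q,q')=1$, one of $k$, $k+q$, $k+q'$ is not divisible by $p_j$; call it $x_j$. Since $\|q\omega\|,\|q'\omega\|\le1/q$ and $\eta<1-\epsilon$,
\[
x_j=j^{1/\epsilon}+O(j^{\eta/\epsilon}),\qquad
\|x_j\omega\|\ll j^{-\eta/\epsilon},\qquad
d_j:=x_{j+1}-x_j\sim\epsilon^{-1}j^{1/\epsilon-1}\asymp x_j^{1-\epsilon}.
\]
In particular, the $x_j$ increase from some index $j_1$ on.

{\em Real weights.} Fix an integer $N>(r+1)/\epsilon$. For $j\ge j_1$, let $L_{j,0},\dots,L_{j,N-1}$ be the Lagrange basis polynomials for the nodes $x_j,\dots,x_{j+N-1}$. For $n\ge j_1$ put
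\[
v_n=\sum_{\substack{j\ge j_1,\ 0\le l<N\\ j+l=n}}\ \int_{x_j}^{x_{j+1}}L_{j,l}(x)\,x^{r-1}dx .
\]
After the substitution $x=x_j+d_ju$, the nodes tend to $0,1,\dots,N-1$ as $j\to\infty$. So the integral equals $(\kappa_l+o(1))d_jx_j^{r-1}$ for certain constants $\kappa_l$. These add up to $1$, because $\sum_lL_{j,l}=1$. Therefore
\[
v_j\sim d_jx_j^{r-1}\asymp j^{r/\epsilon-1}\to\infty .
\]
For $\Re s\ge-1$, the interpolation polynomial $\sum_lx_{j+l}^{-s}L_{j,l}(x)$ differs from $x^{-s}$ on $[x_j,x_{j+1}]$ by
\[
\ll(1+|s|)^Nx_j^{-\Re s-N}d_j^N\ll(1+|s|)^Nx^{1-N\epsilon}.
\]
This bound is integrable against $x^{r-1}dx$ on $[x_{j_1},\infty)$. Integrating and summing over $j$, we find that
\begin{equation}\label{quad}
\sum_{j\ge j_1}v_jx_j^{-s}-\frac{x_{j_1}^{r-s}}{s-r}
\end{equation}
continues analytically from $\Re s>r$ to $\Re s>-1$, and is $O((1+|s|)^N)$ there.

{\em Integer weights.} Choose $j_2$ so that $v_j\ge3$ for $j\ge j_2$. Put $\xi_{j_2-1}=0$. For $j\ge j_2$, choose $\xi_j\in[-1,1]$ successively so that
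\[
b_{x_j}:=v_j+\xi_j-\xi_{j-1}\in\Z,\qquad \xi_j\sum_{j_2\le l<j}\xi_ld_l\le0 .
\]
This is possible because the first requirement has a solution in each of $[-1,0]$ and $[0,1]$. Set $b_k=0$ for all other $k$. Then $b_{x_j}\ge1$ and $b_{x_j}\asymp j^{r/\epsilon-1}$.

Let $U$ be the continuous function with $U(x_{j_2})=0$ and slope $\xi_j$ on $[x_j,x_{j+1}]$. The sign condition gives $|U(x)|\le\max_{j_2\le l\le j}d_l\ll x^{1-\epsilon}$ on that interval. For $\Re s>r$, summation and integration by parts give
\[
\sum_{j\ge j_2}(\xi_j-\xi_{j-1})x_j^{-s}=s(s+1)\int_{x_{j_2}}^\infty U(x)x^{-s-2}dx .
\]
The right side is analytic for $\Re s>-\epsilon$ and is $O((1+|s|)^2)$ for $\Re s\ge-\epsilon/2$. The series $D$ converges for $\Re s>r$ and is bounded for $\Re s\ge r+1$. In view of \eqref{quad}, conditions (i) and (ii) hold with $A=1$ and $C_0=\epsilon/2$.

{\em Conclusion.} For each prime $p$, the indices $j$ with $p_j=p$ form an arithmetic progression. Hence $\sum_{k\le x,\,p\nmid k}b_k\gg x^r$ for large $x$, with a constant depending on $p$. On the other hand,
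\[
\sum_kb_k\|k\omega\|^2\ll\sum_jj^{(r-2\eta)/\epsilon-1}<\infty,
\]
so $m^{(3)}(\omega)>0$. No factor $\cos\pi x_j\omega$ vanishes, and $-\log|\cos\pi x_j\omega|\ll\|x_j\omega\|^2$ for large $j$. So $m^{(2)}(\omega)>0$ as well. Thus \eqref{A} fails for $i=2,3$, and part (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Here $i=1$ and $\delta=\delta_n$. Put
\[
\chi(v)=\frac{(1+\ii v)^{-r}-1}{r}+\ii v=-\frac{r+1}2v^2+O(v^3).
\]
Fix $0<v_0<1$ such that $\Re\chi(v)\le-v^2/4$ for $|v|\le v_0$, and let $\alpha_0=v_0\delta/(2\pi)$.

On $|\alpha|\le\alpha_0$ we substitute $\delta-2\pi\ii\alpha=\delta(1+\ii v)$ and write $\Lambda=h\delta^{-r}=n\delta$. By \eqref{mellin}, this range contributes to $c_n$ the amount
\[
\frac{e^\nu\delta^{1-\lambda}e^{(1+1/r)\Lambda}}{2\pi}
\int_{-v_0}^{v_0}(1+\ii v)^{-\lambda}e^{\Lambda\chi(v)}\big(1+O(\delta^{C_0})\big)\,dv .
\]
The modulus of the integrand has integral $O(\Lambda^{-1/2})$. In Laplace's method the terms of relative order $\Lambda^{-1/2}$ are odd in $v$ and cancel. So the contribution is $M(n)(1+O(\delta^r+\delta^{C_0}))$. Estimate \eqref{err} will follow once we show that
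\begin{equation}\label{minor}
\int_{\|\alpha\|\ge\alpha_0}|\phi_\delta(\alpha)|\,d\alpha\ll\delta^{\theta+1+r/2}
\qquad\text{for every }0<\theta<b^* .
\end{equation}

First let $\alpha_0\le\|\alpha\|\le\sqrt\delta$. Take $\alpha'=0$ and $t=\delta^{-\kappa}$ in Lemma \ref{gap}, where $0<\kappa<\min\{r,1/(2\gamma)\}$. For small $\delta$ both alternatives in \eqref{dich} fail. Hence $Q_\delta(\alpha)>\delta^{-\kappa}$, and this range is negligible by \eqref{Q}.

For $\|\alpha\|\ge\sqrt\delta$, choose $K$ such that
\[
\sum_{k\le K}b_k\ge2\theta,\qquad\sum_{k\le K,\ p\nmid k}b_k\ge\theta\quad\text{for all }p .
\]
To do so, take $K_0$ satisfying the first inequality, which settles all $p>K_0$, and enlarge it for the finitely many remaining primes. Factor $\phi_\delta=\phi_\delta^*\tilde\phi_\delta$, where $\phi^*_\delta$ comes from $b_1,\dots,b_K$. We claim that $|\phi_\delta^*(\alpha)|\ll\delta^\theta$ in the present range.

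If $\sqrt\delta\le\|\alpha\|\le1/(2K)$, then $\sin^2(\pi k\alpha)/\sinh^2(k\delta/2)\gg1/\delta$ for each $k\le K$, and the claim follows from \eqref{modulus}. If $\|\alpha\|\ge1/(2K)$, the indices $k\le K$ with $k\alpha\notin\Z$ have total weight at least $\theta$. For these $k$ the same ratio is $\gg\delta^{-2}$ in a fixed neighbourhood of $\alpha$, and the claim follows by compactness.

The weights with $k>K$ satisfy \eqref{R} with the same $r$ and $h$. So Lemmas \ref{moments} and \ref{gap}, with \eqref{Q}, give $\int_\T|\tilde\phi_\delta|\ll\delta^{1+r/2}$. This proves \eqref{minor} and \eqref{err}. For integer weights, $b^*\ge1>C_0$.

Finally, suppose that $b^*<1$ and that \eqref{err} holds with some $\theta>b^*$. We may assume $\theta\le1$. Since $M(n)/M(n-1)=1+O(\delta_n)$, we get $|c_n-c_{n-1}|\ll\delta_n^\theta M(n)$. Apply \eqref{diff}, and Lemma \ref{abel}(a) with $\lambda-\theta$ in place of $\lambda$. This gives $|\phi_\delta(1/p)|\ll\delta^\theta$ as $\delta\to0$, for each $p$. But if $p$ attains the minimum in \eqref{bstar}, then \eqref{modulus} gives
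\[
|\phi_\delta(1/p)|\ge\prod_{p\nmid k}\big(\tanh(k\delta/2)\big)^{b_k}\ge\big(\tanh(\delta/2)\big)^{b^*}\gg\delta^{b^*},
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

(i) Theorem \ref{llt} does not involve the Dirichlet series. Its hypothesis \eqref{E} holds whenever $\sum_{k\le x}b_k=x^{r+o(1)}$ with $r>0$, as one sees from the terms with $x^{1-\epsilon}<k\le x$. This covers the growth hypothesis of \cite{RS}, as well as the weights with several or multiple poles considered in \cite{BBBF,OY}. In all these settings \eqref{A} is therefore necessary and sufficient for the saddle point formula. In particular, the saddle point formula of \cite{OY} holds with $g=1$ in place of $b^*>r/2$. That restriction comes from the bound $O(\delta^{\theta+1})$ for the integral in \eqref{minor}, and Lemma \ref{gap} supplies the further factor $\delta^{r/2}$.

\medskip\noindent
(ii) Suppose that $k^{r_1-1}\ll b_k\ll k^{r_2-1}$ with any $0<r_1\le r_2$. Then \eqref{E} holds. So does \eqref{A}, since $\|k\alpha\|+\|(k+1)\alpha\|\ge\|\alpha\|$. Hence $c_n\sim\hat M(n)$ for all three types, without the restriction $r_1>2r_2/3$ used for oscillating weights in \cite{FG}. One cannot, however, allow $\rho=0$ in \eqref{E}. The assembly with $b_k=3/k$ is aperiodic and has $c_n\sim n^2/2$, whereas $\hat M(n)\sim e^3n^2/(9\sqrt{6\pi})$.

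\medskip\noindent
(iii) If $g>1$, one may pass from $f(z)$ to $f(z^{1/g})$. So under \eqref{R} alone, Theorem \ref{main} gives an asymptotic equivalent of $c_n$ along the multiples of $g$, for all weighted partitions and all assemblies. For selections that violate \eqref{A}, the singular series can vanish even when $g=1$. This happens at $n\equiv2\pmod3$ for partitions into distinct parts from $\{1,3,6,9,\dots\}$. Along a sequence on which the singular series tends to $0$, formula \eqref{general} asserts only that $c_n=o(M(n))$.

\end{document}
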